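\documentclass[aps,pre,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Pre-exponential Factors of the Left Tails in Burgers' Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the left tails of the probability density functions (PDF) in Burgers turbulence up to a factor that tends to unity. The force is white in time, has variance $\chi(0)$ and period $L$, and is dominated by its lowest harmonic. In the inviscid limit, the mean number of shocks with amplitude larger than $w$ is proved to behave as $K\exp[-w^3/9\chi(0)L]$, where $K$ is a positive constant for which a formula is given. The PDF of a large velocity drop $w$ over a short distance $2\rho$ carries the prefactor $\rho w^2$. As the viscosity $\nu$ tends to zero, the probability that $-\nu\partial_xu$ exceeds a large value $g$ is proportional to $\nu g^{-5/4}\exp[-(8g)^{3/2}/9\chi(0)L]$. All odd derivatives are treated as well. The derivation counts the pairs of characteristics that end in a shock and takes all fluctuations around the instanton into account.
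\end{abstract}
\maketitle

\section{Introduction}

We consider the stationary statistics of the Burgers equation
\begin{equation}
\partial_tu+u\partial_xu-\nu\partial_x^2u=\phi
\end{equation}
on a circle of length $L$, with zero mean velocity. The force is Gaussian and white in time,
\begin{equation}
\langle\phi(t_1,x_1)\phi(t_2,x_2)\rangle=\delta(t_1-t_2)\chi(x_1-x_2),\qquad
\chi(x)=\sum_{j\ge1}c_j^2\cos\frac{2\pi jx}{L},
\end{equation}
where the sum is finite and $c_1\ne0$. The velocity scale that enters all the answers is $w_0=[9\chi(0)L]^{1/3}$, and the Reynolds number is $w_0L/\nu$.

At large Reynolds number the flow consists of ramps and narrow shocks. Ramps produce the cubic right tails of the PDFs \cite{Pol,GM}, whose prefactor is linear in the gradient \cite{GK,EV}. The far left tails come from unusually strong shocks. Balkovsky, Falkovich, Kolokolov and Lebedev \cite{BFKL} described the saddle point responsible for them, the viscous instanton. They predicted that $-\ln{\cal P}$ grows as the cube of a velocity difference and as $|\nu^k\partial_x^ku|^{3/(k+1)}$ for derivatives. They left the coefficients undetermined and posed the problem of finding the prefactor, which contains the dependence on the distance between the points. The instanton was later computed numerically \cite{CS} and compared with simulations \cite{GGSV}. Fluctuations have been treated phenomenologically \cite{Mor}, perturbatively \cite{AMP}, and through numerical determinants at moderate Reynolds numbers \cite{SGG}. The rigorous theory provides the stationary state \cite{EKMS} and the orders of magnitude of moments \cite{Bor}. We know of no earlier asymptotic equality for these tails.

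Here we prove such equalities in the limit of infinite Reynolds number. We assume that
\begin{equation}
\sum_{j\ge2}j^4c_j^2<3c_1^2/\pi^2, \label{cond}
\end{equation}
which includes the one-harmonic force. Only the weaker inequality (\ref{coer}) will be used. Let ${\cal P}_\rho(w)$ be the PDF of the drop $w=u(-\rho)-u(\rho)$ at $\nu=0$, and let $\simeq$ mean that the ratio of the two sides tends to one. There is a constant $0<K<\infty$, given by (\ref{K}), such that
\begin{equation}
{\cal P}_\rho(w)\simeq\frac{2\rho}{L}\,\frac{3Kw^2}{w_0^3}\,e^{-w^3/w_0^3}
\qquad (w\to\infty,\ \ \rho w\to0). \label{R1}
\end{equation}
The mean number of shocks whose jump exceeds $w$ is
\begin{equation}
{\cal N}(w)\simeq K e^{-w^3/w_0^3}\qquad(w\to\infty). \label{R2}
\end{equation}
For the gradient,
\begin{equation}
\lim_{\nu\to0}\frac{{\rm Prob}(-\nu\partial_xu>g)}{\nu}\simeq
\frac{4K}{L}\sqrt{\frac{2\pi}{3}}\;\frac{w_0^{3/2}}{(8g)^{5/4}}\,
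e^{-(8g)^{3/2}/w_0^3}\qquad(g\to\infty). \label{R3}
\end{equation}
Higher derivatives are given by (\ref{R4}). Without the assumption (\ref{cond}), the right-hand sides remain upper bounds for some finite $K$.

The answer has a simple interpretation. The two characteristics that bound a strong shock also bound the ramp that fills the rest of the circle. Such a shock is therefore a right-tail event at separation $L$, which suggests the weight $we^{-w^3/w_0^3}$. The mean velocity $V$ of the pair is a soft mode and remains of order $w_0$. The shock lies between the observation points only if $|V|<\rho w/L$, and this gives a second factor $\rho w$. Section II turns this picture into an exact formula, and Sec.~III evaluates it.

\section{Two-Particle Instanton}

We put $L=2\pi$ and use the following known facts \cite{EKMS}. At $\nu=0$ the stationary state is unique and is the limit of the viscous ones. In it $u=\partial_xh$, where $h(x,T)$ is the minimum of the action
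\[
h(x(t),t)+\int_t^T\big[\dot x^2dt'/2+dF\big],\qquad \partial_x\,dF=\phi\,dt',
\]
over paths ending at $x$. Minimizers are characteristics, $\ddot x=\phi$. They do not meet before their final time, and almost every point is the end of exactly one of them. We say that a characteristic \emph{survives} as long as it is a minimizer. We also use the bounds of \cite{Bor}: all moments of $\max_{x,\,0\le t\le1}\partial_xu$ and of $\nu^{2k-1}\int(\partial_x^ku)^2dx$ are bounded uniformly in $\nu\le1$.

\subsection{Equations for a pair}

Take two characteristics $X\mp\eta$ with velocities $V\pm p$, where $0<\eta<\pi$. At the point $X+\xi$ write
\[
dF=\sum_j\frac{c_j}{j}(\cos j\xi\,d\beta_j+\sin j\xi\,d\gamma_j).
\]
The $\beta_j,\gamma_j$ are independent Brownian motions, since they differ from the original ones by a non-anticipating rotation. Let $Z$ be the action of the right characteristic minus that of the left one, minus $2\eta V$. With $e_j=c_j\sin j\eta$,
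\begin{equation}
d\eta=-p\,dt,\quad dp=\sum e_jd\beta_j,\quad dV=\sum c_j\cos j\eta\,d\gamma_j,\quad
dZ=2\sum c_j\Big(\frac{\sin j\eta}{j}-\eta\cos j\eta\Big)d\gamma_j. \label{pair}
\end{equation}
Introduce
\[
D(\eta)=\sum e_j^2,\qquad y=\int_\eta^\pi D\,d\eta',\qquad d\sigma=D\,dt .
\]
In the clock $\sigma$, the variable $p$ is a standard Brownian motion and $dy=p\,d\sigma$.

We are interested in the final state $\eta=\rho$, $p=P=w/2$, and we write $Y=y(\rho)$. The instanton leading to it is
\begin{equation}
p_*=\frac{\mu\sigma^2}{2},\quad y_*=\frac{\mu\sigma^3}{6},\quad 0<\sigma<\sigma_*=\frac{3Y}{P},\qquad \mu=\frac{2P^3}{9Y^2}.
\end{equation}
Its action is $S=\mu Y=2P^3/9Y$. Since $Y=\pi\chi(0)/2+O(\rho^3)$, we have $S=w^3/w_0^3+o(1)$ when $\rho w\to0$. The same parabolic drift occurs for integrated Brownian motion conditioned to stay positive \cite{GJW}. We shall use the variables
\[
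s=\mu^{2/3}\sigma,\quad \hat p=\mu^{1/3}p,\quad \hat y=\mu y,\quad N=\mu^{2/3}\sigma_*=(6S)^{1/3},\quad \kappa=s/N,
\]
and the deviations $\delta p=p-p_*$, $\delta y=y-y_*$. The large parameter $N$ is of order $w$.

\subsection{A bound on the ramps}

We need one a priori estimate. It follows from the two-point equation of \cite{Pol}, in which the dissipative term has a definite sign. For $\nu>0$ and $\theta=\pi-\eta$, let $p$ and $\bar u$ be half the difference and half the sum of $u(x+\theta)$ and $u(x-\theta)$. Then
\[
\partial_tp+\partial_x(\bar up)=\nu\partial_x^2p+\text{noise},\qquad \partial_x\bar u=\partial_\theta p,
\]
and the noise has variance $D$. For $m_l=\langle p_+^l\rangle$ with $l\ge2$, It\^o's formula and stationarity give
\[
\frac{l-1}{l+1}\,\partial_\theta m_{l+1}\le\frac{l(l-1)}{2}D\,m_{l-2}.
\]
The viscous term was dropped by convexity. Starting from $m_0\le1$, induction gives $m_{3i}\le(9y/2)^i\prod_{l=1}^i(l-1/3)$. Hence
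\begin{equation}
\big\langle\exp(2\vartheta p_+^3/9y)\big\rangle\le(1-\vartheta)^{-2/3},\qquad 0<\vartheta<1. \label{cubic}
\end{equation}
By Fatou's lemma this holds at $\nu=0$. Letting $\theta\to0$ shows that $(\partial_xu)_+$ has all exponential moments. From here until Sec.~\ref{grad} we put $\nu=0$.

\subsection{Exact representation of the PDF}

Follow backward the two minimizers that end at $X\mp\rho$ at time $T$, and set their clock to $\sigma_*$ at that time. Their distance from the instanton is measured by
\begin{equation}
\ell=\max\Big\{\frac{s_*}{s},\ \frac{4|\delta y|}{\min(y_*,Y-y_*)}\Big\},
\end{equation}
where the large constant $s_*$ is fixed in Sec.~\ref{stretch}. For $N>s_*$ we have $\ell<1$ near $T$. While $\ell<2$, the variable $\eta$ stays away from $0$ and $\pi$, so the clock runs down at a positive rate and $\ell$ must reach $2$. Differentiating the backward running maximum of $\ell$, we get
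\begin{equation}
1=\int dt\,D\,(-\partial_\sigma\ell-p\,\partial_y\ell)_+\,{\bf 1}_{1<\ell<2}\,{\bf 1}_{\cal C}. \label{unity}
\end{equation}
Here ${\cal C}$ is the event that $\ell$ is smaller at all later times than at $t$. We call the region $\ell<2$ the corridor.

Insert (\ref{unity}) into $\int dT\,dX\,Pf(P)$, with a test function $f$, and label the pair by its position at time $t$. If $J_1,J_2$ are the stretching factors along the two characteristics from $t$ to $T$, then
\[
P\,dT\,dX(T)=J_1J_2\,d\eta(t)\,dX(t).
\]
This is an instance of the area formula, because the upper bound on $\partial_xu$ makes the flow Lipschitz on surviving points. By stationarity we move the labeling time to $t=0$, mark the values there by the index $0$, and call the final time $\tau$.

The force after $t=0$ is independent of $u(\cdot,0)$. Rice's formula \cite{AW} therefore expresses the sum over crossings of the level $Y$ as an integral over $\sigma_0$ and $P$. The weight is $P$ times the transition density of $(y,p)$, which equals
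\begin{equation}
\frac{\sqrt3}{\pi(\sigma_*-\sigma_0)^2}\exp\big(-S+s_0\hat p_0-\hat y_0-s_0^3/6-I\big),\qquad
I\ge\frac{3\,\delta y_0^2}{2(\sigma_*-\sigma_0)^3}. \label{trans}
\end{equation}
Here $I$ is the least value of $\frac12\int(\partial_\sigma\delta p)^2d\sigma$ for the given initial and zero final deviations. To obtain (\ref{trans}), substitute $p=p_*+\delta p$ into $\frac12\int(\partial_\sigma p)^2d\sigma$ and integrate the cross term by parts.

Put $J_i=(Y/y_0)^{1/3}\hat J_i$. Using $D\,d\eta=-dy$ and $\mu\sigma_*^2=2P$, we arrive at the exact formula
\begin{equation}
{\cal P}_\rho(w)=\frac{\sqrt3\,S^{2/3}e^{-S}}{4\pi P}
\iint\limits_{1<\ell<2}\frac{ds_0\,d\hat y_0}{\hat y_0^{2/3}(1-\kappa_0)^2}
\Big\langle\Phi\,e^{s_0\hat p_0-\hat y_0-s_0^3/6-I}\,
{\rm E}\big[\hat J_1\hat J_2{\bf 1}_{\cal C}{\bf 1}_{\cal A}\big]\Big\rangle . \label{exact}
\end{equation}
In it $\Phi=(-\partial_s\ell-\hat p\,\partial_{\hat y}\ell)_+$ is taken at $t=0$, and ${\cal A}$ is the event that both characteristics survive until $\tau$. The angular brackets average over $u(\cdot,0)$, which determines $\hat p_0$.

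The symbol E averages over the later force, conditioned on $(y,p)=(Y,P)$ at the clock value $\sigma_*$. Under E, the pair $(y,p)$ is a Gaussian bridge and
\begin{equation}
d\beta=\lambda e\,dt+d\tilde\beta,\qquad \lambda=\mu\sigma,\qquad
d\tilde\beta=\frac{e}{D}\,d\delta p+\Pi\,d\beta^\perp. \label{beta}
\end{equation}
The matrix $\Pi(\eta)$ projects orthogonally to $e$ and is smooth on $[0,\pi]$. The Brownian motions $\beta^\perp$ and $\gamma$ are independent of each other and of the bridge. All integrands below are absolutely continuous in time, so the noise integrals may be defined by parts.

\subsection{Excess action}

To decide whether ${\cal A}$ occurs, we compare the characteristics with other paths $X+\xi(t)$ that have the same ends. It suffices to take $|\xi|\le2\pi$ (see the Appendix). Put
\[
q=\xi/\eta,\qquad r=|q|-1,\qquad \psi(q)=(3q-q^3)/2 .
\]
The cubic polynomial
\[
\Theta(\xi,t)=\Theta_0(t)+V\xi-p\xi^2/2\eta+Z\psi(q)/2
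\]
matches the actions and the velocities of both characteristics at $\xi=\pm\eta$. Subtract $d\Theta$ from the increment of the action and use the Picone-type identity
\[
\dot\xi^2dt=\eta^2\dot q^2dt-d(\eta pq^2)+\eta q^2dp .
\]
For a path with $q_\tau=\pm1$, the excess of its action over that of the characteristic is then
\begin{equation}
{\cal E}=\tilde h(\xi_0)+\int_0^\tau\Big[\frac{\eta^2\dot q^2}{2}dt+\sum c_j(R_jd\beta_j+Q_jd\gamma_j)-\frac Z2\,d\psi(q)\Big]. \label{E0}
\end{equation}
Here $\tilde h$, $R_j$ and $Q_j$ are the functions $h(X+\xi,0)$, $j^{-1}\cos j\xi$ and $j^{-1}\sin j\xi$ minus their cubic Hermite interpolants at $\pm\eta$. In particular,
\[
R_j=\frac{\cos j\xi-\cos j\eta}{j}+\frac{\sin j\eta}{2\eta}\,m,\qquad m=\xi^2-\eta^2 .
\]
Both $R_j$ and $Q_j$ are $m^2$ times a smooth function of $(\xi,\eta)$. The former is even in $\xi$ and the latter is odd.

We write $\lesssim$ and $\asymp$ for one-sided and two-sided inequalities up to constants. Since $|m|\lesssim\eta|r|$, and both $|\dot m|$ and $|m\dot\xi|$ are $\lesssim\eta|\dot q|+|pr|$, we have
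\begin{equation}
|\dot R_j|+|\dot Q_j|\lesssim|m|\,(\eta|\dot q|+|pr|). \label{Rdot}
\end{equation}
Substituting (\ref{beta}) into (\ref{E0}) and integrating the noise by parts gives
\begin{gather}
{\cal E}=\tilde h(\xi_0)+\frac{Z_\tau}{2}\,[\psi(q_0)-q_\tau]+\int_0^\tau{\cal L}\,dt,\qquad
{\cal L}=\frac{\eta^2\dot q^2}{2}+\lambda{\cal R}+{\cal L}_1, \label{E1}\\
{\cal R}=\sum c_je_jR_j,\qquad
{\cal L}_1=-\sum c_j(\tilde\beta_j\dot R_j+\gamma_j\dot Q_j)-\tfrac34(Z-Z_\tau)(1-q^2)\dot q .\nonumber
\end{gather}
Always $|{\cal R}|\lesssim m^2\sin\eta$. The Appendix shows that (\ref{cond}) implies the lower bound
\begin{equation}
{\cal R}\gtrsim m^2\sin\eta\qquad(|\xi|\le2\pi,\ 0<\eta<\pi). \label{coer}
\end{equation}
The instanton force thus creates a double well, with minima on the two characteristics.

\section{Fluctuations around the Instanton}

Let $N\to\infty$ and $N\rho\to0$. We first bound the integrand of (\ref{exact}) uniformly and then find its limit. In the first three subsections the implied constants depend only on $\chi$, until $s_*$ is fixed.

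In the corridor $y\asymp y_*$ and $Y-y\asymp Y-y_*$. Since $D\asymp\eta^2(\pi-\eta)^2$, it follows that
\begin{equation}
\pi-\eta\asymp\kappa,\quad \eta^3\asymp\rho^3+1-\kappa,\quad dt\asymp\frac{ds}{s^2\eta^2},\quad
\tau-t\lesssim\frac\eta s,\quad \lambda\asymp Ns,\quad p_*\asymp s\kappa . \label{cor}
\end{equation}
Let $H=\sup|\delta p|/(1-\kappa)^{2/5}$. The mean of the bridge contributes at most $C(I/N)^{1/2}$ to $H$, by the Schwarz inequality. The centered part contributes $N^{-1/2}$ times a variable with uniformly Gaussian tails, by Brownian scaling. So for every fixed $C$ and large $N$,
\begin{equation}
{\rm E}\,e^{CH^2}\lesssim e^{C'I/N}. \label{H}
\end{equation}

\subsection{Stretching}\label{stretch}

The factor $J_i$ solves $d\dot J_i=J_i\,d\Gamma_i$, where
\[
d\Gamma_i=-\sum jc_j(\cos j\eta\,d\beta_j\mp\sin j\eta\,d\gamma_j).
\]
Initially $J_i=1$ and $\dot J_i=a_i$, the value of $\partial_xu$ at the starting point. On a surviving characteristic $J_i$ stays positive.

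Put $U=y^{1/3}$, $\alpha=\dot U/U$ and $b=\dot J_i/J_i-\alpha$, so that $\ln\hat J_i=\int b\,dt$. Then
\begin{equation}
d(U^2b)=U^2(dM-b^2dt),\qquad
dM=d\Gamma_i-\frac{d\dot U}{U}=\frac{U''}{U}\Big(\frac32\lambda y-p^2\Big)dt+G\,d\delta p+dM^\perp, \label{ric}
\end{equation}
where primes denote $\partial_\eta$ and
\[
G=\frac{3yU''}{2DU}=-\frac{D'}{2D}-\frac{D}{3y}.
\]
The function $U''/U$ is smooth on $[0,\pi]$, while $|G|\lesssim\kappa/\eta$ and $|G'|\lesssim\eta^{-2}$. The term $M^\perp$ is an integral against $d\beta^\perp$ and $d\gamma$ of smooth functions of $\eta$ that vanish at $\pi$. Note that $\frac32\lambda y_*=p_*^2$, so $U$ is an exact Jacobi field on the instanton.

Dropping $b^2$ in (\ref{ric}), we get
\[
\ln\hat J_i\le\varpi_0b_0+\int\varpi\,dM,\qquad \varpi=U^2\int_t^\tau U^{-2}dt'\lesssim\eta/s .
\]
By (\ref{cor}), $\int\varpi(\lambda y+p^2)dt\lesssim1+H^2$. From $\dot\varpi=2\alpha\varpi-1$ we find $|d(\varpi G)/dt|\lesssim(\kappa+H/s)/\eta$. As $|\delta p|\lesssim H\eta$, integration by parts gives $|\int\varpi G\,d\delta p|\lesssim H+H^2$. Finally, $b_0\le a_i+C(\hat p_0)_-/s_0$. Thus on ${\cal C}\cap{\cal A}$
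\begin{equation}
\ln\hat J_i\le C\big[1+(a_i)_++(\hat p_0)_-/s_0^2+H^2\big]+{\cal G}_i . \label{Jb}
\end{equation}
Given the bridge, ${\cal G}_i=\int\varpi\,dM^\perp$ is centered Gaussian with bounded variance. We now fix $s_*$ so large that $4C\le s_0^3$ for all $s_0\ge s_*/2$.

\subsection{Galilean mode}

Let $t_2$ be the time when $1-\kappa=(1-\kappa_0)/2$, and put $\Omega=\int_{t_2}^\tau\eta^{-2}dt$. Consider the path that has $q=-1$ before $t_2$ and $\dot q=2/\Omega\eta^2$ afterwards. It passes from one characteristic to the other. By parity, (\ref{E0}) gives
\[
{\cal E}[\pm q]=W\mp\tilde Z .
\]
Here $W$ collects the kinetic and $\beta$ terms and does not depend on $\gamma$. The quantity $\tilde Z$ is $Z(t_2)$ plus a linear function of the later increments of $\gamma$. Survival requires
\begin{equation}
|\tilde Z|\le W . \label{window}
\end{equation}

By (\ref{cor}), $\Omega\gtrsim(1-\kappa_0)/N\rho$ and $1+q\lesssim\rho/[\eta(1-\kappa_0)]$. Therefore (\ref{Rdot}) yields
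\begin{equation}
|W-2/\Omega|\lesssim\frac{\rho^2}{(1-\kappa_0)^2}\Big[N+(1+H)\sup_{t>t_2}|\tilde\beta(t)-\tilde\beta(t_2)|\Big]. \label{W}
\end{equation}
After integration by parts in (\ref{beta}), the supremum is at most $C(H+H^2)+\sup|\int_{t_2}^t\Pi\,d\beta^\perp|$. The integral that arises, $\int(1-\kappa)^{2/5-4/3}d\kappa$, converges. Hence $W\le P\rho\,(1-\kappa_0)^{-2}\Lambda$, where $\Lambda$ is a polynomial in $H$ and in the maximum of a martingale with bounded quadratic variation.

Given $u(\cdot,0)$ and $\beta$, the variable $\tilde Z$ is Gaussian. We denote its density by $\varphi$. The $j=1$ term of (\ref{pair}) shows that its variance satisfies
\[
\Sigma\gtrsim\int_0^{t_2}\eta^6dt\gtrsim(1-\kappa_0)^{7/3}/s_0 .
\]
We treat this mode exactly by writing
\begin{equation}
{\rm E}\big[\hat J_1\hat J_2{\bf 1}_{\cal C}{\bf 1}_{\cal A}\big]
=2P\rho\int dz\;{\rm E}_z\big[\varphi(2P\rho z)\,\hat J_1\hat J_2{\bf 1}_{\cal C}{\bf 1}_{\cal A}\big]. \label{gal}
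\end{equation}
Under ${\rm E}_z$ the noise $\gamma$ is conditioned on $\tilde Z=2P\rho z$, and the law of $\beta$ is unchanged.

\subsection{Uniform bound}

For ${\cal G}$ jointly Gaussian with $\tilde Z$, the product $\varphi(v)\,{\rm E}[e^{\cal G}|\tilde Z=v]$ is ${\rm E}\,e^{\cal G}$ times a shifted density. It is therefore at most $\Sigma^{-1/2}{\rm E}\,e^{\cal G}$. Combine this with (\ref{H}), (\ref{Jb}) and the restriction $|z|\le\Lambda(1-\kappa_0)^{-2}$ that follows from (\ref{window}). The root mean square of the quantity under ${\rm E}_z$ in (\ref{gal}) is then at most
\[
\frac{Cs_0^C}{(1-\kappa_0)^C(1+z^2)}\exp\Big[C(a_1)_++C(a_2)_++\frac{s_0(\hat p_0)_-}{2}+\frac I4\Big].
\]
Also $\Phi\lesssim(1+|\hat p_0|)/(1-\kappa_0)$. For the exponent in (\ref{exact}), Young's inequality gives
\[
s\hat p_+-\hat y-\hat y_*\le\frac{2\vartheta p_+^3}{9y}+\Big[2\sqrt{\hat y\hat y_*/\vartheta}-\hat y-\hat y_*\Big],\qquad \hat y_*=s^3/6 .
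\]

The condition $1<\ell<2$ leaves three cases. If $s_0<s_*$, the square bracket is bounded. If $s_0\ge s_*$ and $y_*\le Y/2$, then $|y/y_*-1|>1/4$, and for $\vartheta$ close to $1$ the bracket is below $-\varepsilon s_0^3$, with some $\varepsilon>0$. If $y_*>Y/2$, then (\ref{trans}) gives $I\gtrsim N^3/(1-\kappa_0)$. For $\vartheta$ close to $1$ this outweighs both the bracket, which is at most $2(\vartheta^{-1/2}-1)S$, and all powers of $1-\kappa_0$.

After division by $2P\rho$, the integrand of (\ref{exact}) is thus bounded, in root mean square over the force, by
\[
\frac{C\,e^{-\varepsilon s_0^3}}{1+z^2}\exp\Big[\frac{2\vartheta(p_0)_+^3}{9y_0}+C(a_1)_++C(a_2)_+\Big],
\]
with a smaller $\varepsilon$ and a slightly larger $\vartheta<1$. By (\ref{cubic}) and H\"older's inequality, the last factor has a bounded moment of some order greater than one. The integrand is therefore uniformly integrable in all variables, and it remains to find its limit in probability for fixed $s_0,\hat y_0,z$.

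We have not used (\ref{coer}) so far. The upper bound ${\cal P}_\rho(w)\lesssim\rho w^2e^{-S}$ is thus proved for every $\chi$ with $c_1\ne0$.

\subsection{Limit process}

For fixed $s_0,\hat y_0$, both starting points tend to $x=X+\pi$. Put $u_0=u(x,0)$, $a=\partial_xu(x,0)$ and $B=-\chi''(0)$, so that $y\simeq B(\pi-\eta)^3/3$. In probability,
\[
a_i\to a,\qquad \hat p_0\to a(3\hat y_0/B)^{1/3},\qquad Z_0\to-2\pi u_0,\qquad I\to0 .
\]
On bounded intervals of $s$ the bridge converges to
\begin{equation}
\hat p=\hat p_0+\frac{s^2-s_0^2}{2}+{\cal B}(s-s_0),\qquad d\hat y=\hat p\,ds,\qquad dt=\frac{ds}{B^{1/3}(3\hat y)^{2/3}}, \label{lim}
\end{equation}
where ${\cal B}$ is a Brownian motion. The duration $\tau$ tends to the finite time $\tau_\infty$ at which $s$ blows up. In the limit $dZ=-2\pi\,dV$. Hence $\gamma$ becomes a Brownian motion conditioned on $V(\tau_\infty)=0$, and
\begin{equation}
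\varphi(2P\rho z)\to\frac{\varphi_\infty}{2\pi},\qquad
\varphi_\infty=\frac{\exp[-u_0^2/2\chi(0)\tau_\infty]}{\sqrt{2\pi\chi(0)\tau_\infty}} .
\end{equation}

We may work on events of probability arbitrarily close to one, uniformly in $N$, on which three bounds hold. First, $\beta^\perp$ and $\gamma$ are bounded. Second,
\begin{equation}
|\delta\hat p|\lesssim s^{3/5}(1-\kappa)^{2/5}. \label{tight}
\end{equation}
Third, the difference quotients of $u(\cdot,0)$ at the starting points tend to $a_i$ at a rate independent of $N$; this is possible by homogeneity. Passing to subsequences, we may also assume that all the convergences are almost sure. In this subsection and the next, constants may depend on the chosen event and on $s_0,\hat y_0,z$.

By (\ref{tight}), the second entry in $\ell$ is $O(s^{-7/5})$, so ${\cal C}$ is decided on a bounded interval of $s$. There the limit path is almost surely not tangent to the curves $\hat y=(1\pm\ell_0/4)s^3/6$, by Bulinskaya's lemma \cite{AW}. Hence ${\bf 1}_{\cal C}$ converges to the indicator defined by (\ref{lim}) and by
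\[
\ell_\infty=\max\{s_*/s,\ 4|6\hat y/s^3-1|\}.
\]

On ${\cal C}$ we have $|p|\lesssim s\kappa$, and after $t_2$ we have $p\asymp N$. The total variation of $\eta$ is bounded. Integration by parts in (\ref{pair}) gives $|Z-Z_\tau|\lesssim\eta^3$. In (\ref{beta}) it shows that $\tilde\beta$ is bounded, because $\int|p\,\delta p|D^{-1}dt\lesssim\int s^{-7/5}\eta^{-14/5}ds\lesssim1$. Therefore
\begin{equation}
|{\cal L}_1|\lesssim|m|\,(\eta|\dot q|+|pr|)\lesssim|r|\,(\eta|\dot q|+s|r|). \label{L1}
\end{equation}
Moreover, $\Omega=\int d\eta/p\eta^2\simeq1/P\rho$. Applying (\ref{W}) and (\ref{L1}) to the test path, we find
\begin{equation}
W\simeq2P\rho,\qquad Z_\tau=2P\rho\,[z+o(1)]\to0 . \label{WZ}
\end{equation}

Next, (\ref{tight}) gives $|\frac32\lambda y-p^2|\lesssim N^{-2}s^{13/5}$. Integrating the other terms of $dM$ by parts, we obtain $|\int_0^tU^2dM|\lesssim\kappa^3$. Also $b_0\to0$. A continuity argument in (\ref{ric}) now gives
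\[
|b|\lesssim|b_0|s^{-2}+\kappa ,
\]
since this bound makes the contribution of $b^2$ smaller by a factor $O(|b_0|+1/N)$. Hence $\int|b|dt\lesssim|b_0|+N^{-1}\ln N$, and $\hat J_i\to1$.

\subsection{Survival}

If $|z|>1$, then (\ref{window}) and (\ref{WZ}) exclude survival for large $N$. Let $|z|<1$.

By (\ref{coer}), (\ref{cor}) and (\ref{L1}), there is a time $t_1$, at which $s$ takes a large fixed value $s_1$, such that
\begin{equation}
{\cal L}\asymp\dot q^2+s^2r^2\qquad(t_1<t<t_2). \label{mid}
\end{equation}
We call the integral of the right-hand side the energy of the path. An interval on which $s$ doubles lasts a time of order $1/s$. On it, $sr^2$ is therefore bounded by a constant times the energy of that interval.

After $t_2$, Hardy's inequality in the variable $\eta$ gives $N^2\int r^2dt\lesssim\int(\eta^2\dot q^2+\lambda{\cal R})dt$. With (\ref{L1}) and the Schwarz inequality, this implies
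\begin{equation}
\int_{t_2}^\tau{\cal L}\,dt\ge\Big(1-\frac CN\Big)\int_{t_2}^\tau\frac{\eta^2\dot q^2}{2}dt
\ge[1-o(1)]\,\frac{P\rho}{2}\,[q_\tau-q(t_2)]^2 . \label{last}
\end{equation}

On compact subintervals of $[0,\tau_\infty)$ the coefficients of ${\cal L}$ converge uniformly. Let ${\cal E}_\infty$ be the resulting limit of (\ref{E1}), with $Z_\tau=0$, on paths of finite energy with $|q|\le2$. Let ${\cal A}_\infty$ be the event that ${\cal E}_\infty>0$ for all such paths other than $q\equiv\pm1$. We show that ${\bf 1}_{\cal A}\to{\bf 1}_{{\cal A}_\infty}$.

\emph{A negative value destroys the pair.} A path of finite energy has $sr^2\to0$. It can therefore be approximated in energy by paths equal to $\pm1$ near $\tau_\infty$. If ${\cal E}_\infty<0$ somewhere, it is negative on one of these paths. The same path has ${\cal E}<0$ for large $N$.

\emph{Ties have probability zero.} Suppose that the minimum of ${\cal E}_\infty$ is zero and is attained on a nonconstant path. For fixed $u(\cdot,0)$ and $\beta$, the functional ${\cal E}_\infty[q]$ is a Gaussian process indexed by $q$. Its random part comes from
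\[
\sum c_j\int\big[j^{-1}\sin j\pi q-(-1)^j\pi q\big]d\gamma_j .
\]
The function $\sin\pi q+\pi q$ is strictly increasing. So the variance is positive for nonconstant $q$, even after conditioning on $\gamma(\tau_\infty)$. For some integer $i$, zero is then the infimum over the paths with mean below $i$ and variance above $1/i$. By continuity in energy this family may be taken countable. Ylvisaker's theorem \cite{Ylv,AW} says that the infimum of a countable Gaussian family, with means bounded above and variances bounded away from zero, has no finite atoms. The event therefore has probability zero.

\emph{On ${\cal A}_\infty$ the pair survives.} Suppose that for arbitrarily large $N$ some path has ${\cal E}<0$. Before $t_1$ we have ${\cal L}\ge\eta^2\dot q^2/4-C$. By (\ref{mid}) and (\ref{last}), the energies of these paths on $[0,t_2]$ are bounded. A subsequence converges locally uniformly, and by lower semicontinuity its limit has ${\cal E}_\infty\le0$. The limit is thus a constant $\bar q=\pm1$. Since $sr^2$ is bounded, $\zeta=q-\bar q$ tends to zero uniformly on $[0,t_2]$.

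Consider the initial part of (\ref{E1}),
\[
{\cal E}_1=\tilde h(\xi_0)+\frac{Z_\tau}{2}[\psi(q_0)-\bar q]+\int_0^{t_1}{\cal L}\,dt .
\]
Up to $o(\|\zeta\|_{H^1}^2)$, it equals the limiting second variation
\[
\frac{\pi^2}{2}\Big[a\zeta_0^2+\int_0^{t_1}(\dot\zeta^2dt+\zeta^2d\Gamma)+O(1)\,\zeta^2(t_1)\Big]
=\frac{\pi^2}{2}\Big[\int_0^{t_1}(\dot\zeta-\alpha\zeta)^2dt+[\alpha(t_1)+O(1)]\,\zeta^2(t_1)\Big].
\]
We used that in the limit $\alpha_0=a$ and $dM=0$, that is, $d\Gamma=d\alpha+\alpha^2dt$. The term $O(1)$ comes from the curvature of $\Theta$ and from the integration by parts, and it is bounded independently of $s_1$. Since $\alpha(t_1)\asymp s_1$, the form is positive definite once $s_1$ is large. So ${\cal E}_1\ge0$ for large $N$, and
\[
{\cal E}\ge\frac{Z_\tau}{2}(\bar q-q_\tau)+[1-o(1)]\,\frac{P\rho}{2}\,[q_\tau-q(t_2)]^2 .
\]
If $\bar q=q_\tau$, the right-hand side is nonnegative. Otherwise it is at least $2P\rho\,[1-|z|-o(1)]>0$. Both cases contradict ${\cal E}<0$.

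\subsection{Velocity differences and shocks}

The integral over $z$ in (\ref{gal}) now gives a factor $2$. Substituting the limits into (\ref{exact}), we obtain (\ref{R1}) with
\begin{equation}
K=\frac{w_0}{2\sqrt3\,\pi}\iint\limits_{1<\ell_\infty<2}\frac{ds_0\,d\hat y_0}{\hat y_0^{2/3}}
\Big\langle\Phi\,e^{s_0\hat p_0-\hat y_0-s_0^3/6}\,
{\rm E}\big[\varphi_\infty{\bf 1}_{\cal C}{\bf 1}_{{\cal A}_\infty}\big]\Big\rangle . \label{K}
\end{equation}
All quantities here refer to the limit process. The uniform bound shows that $K<\infty$. The value does not depend on $s_*$, because ${\cal P}_\rho$ does not.

To see that $K>0$, take $s_0$ large and $\hat y_0=(1+v)s_0^3/6$ with $0.45<v<0.5$. Restrict to fields with bounded $|u_0|$ and $|a|$, for which $\tilde h\ge-Cr^2$. These have positive probability for large bounds, since $u$ is bounded and almost surely differentiable at $x$.

For such data $\Phi>0$. With $\varsigma=s/s_0$, the deviation $6\hat y/s^3-1$ is close to $(v+3-3\varsigma)/\varsigma^3$. This function falls from $v$ to $-4/(v+3)^2>-0.35$ and then returns to zero. So ${\cal C}$ has probability close to one. Since $\tau_\infty\lesssim1/s_0$, the noises $\tilde\beta$ and $\gamma$ are with high probability bounded independently of $s_0$. Then (\ref{mid}) holds from $t=0$ on. The energy is at least a constant times $s_0r_0^2$, and it dominates $\tilde h$. Hence ${\cal A}_\infty$ occurs, and $K>0$.

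For a function of bounded variation, take the length of the set where $w$ lies in a given interval of positive values, and divide it by $2\rho$. As $\rho\to0$ this ratio tends to the number of jumps in the interval, provided no jump equals an endpoint. It is dominated by a multiple of the total variation. Since (\ref{R1}) is uniform as $\rho\to0$, the amplitudes of strong shocks have the mean density
\begin{equation}
-{\cal N}'(w)\simeq3Kw^2w_0^{-3}e^{-w^3/w_0^3}, \label{dens}
\end{equation}
and (\ref{R2}) follows. Integration also gives the amplitudes of the structure functions:
\begin{equation}
\lim_{\rho\to0}\frac{L}{2\rho}\langle|w|^n\rangle\simeq K\,\Gamma(1+n/3)\,w_0^n\qquad(n\to\infty).
\end{equation}

\subsection{Gradients and higher derivatives}\label{grad}

To pass to derivatives we need the viscous profile of a shock. Its form is classical, and it was used for this purpose in \cite{BFKL,GK,EV}. We check that it holds in the sense required here.

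Couple the viscous solutions $u^\nu$ to the inviscid one, with the same force, so that $h^\nu\to h$ uniformly for $-1\le t\le0$. As before, we argue along subsequences and on events where $\partial_xu^\nu$ is bounded above. Let $x_\nu\to x$, and let $u_-\ge u_+$ be the one-sided values of $u(\cdot,0)$ at $x$.

By interior parabolic estimates, the functions $u^\nu(x_\nu+\nu z,\nu t)$ converge along a subsequence, with all $z$ derivatives. The limit ${\cal U}$ solves the unforced equation with unit viscosity for all $t\le0$. The upper bound on $\partial_xu^\nu$ confines its values to $[u_+,u_-]$. Apply the Cole--Hopf substitution and Widder's theorem \cite{Wid}, by which a positive solution of the heat equation for all $t<0$ is a mixture of exponential solutions. It follows that ${\cal U}(z,0)$ is the mean of a probability measure proportional to $e^{-vz/2}\pi(dv)$ on $[u_+,u_-]$, and $-2\partial_z{\cal U}$ is its variance. Therefore
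\begin{equation}
0\le-\partial_z{\cal U}\le(u_--{\cal U})({\cal U}-u_+)/2 . \label{var}
\end{equation}
If the right inequality is an equality at a point where $u_+<{\cal U}<u_-$, the measure is carried by the two endpoints. Then, up to a shift,
\begin{equation}
{\cal U}=\frac{u_-+u_+}{2}-\frac w2\tanh\frac{wz}{4},\qquad w=u_--u_+ . \label{tanh}
\end{equation}

Integrating (\ref{var}) against $-du^\nu$ gives
\[
\limsup_{\nu\to0}\ \nu\int(\partial_xu^\nu)^2dx\le\sum_{\rm shocks}\frac{w^3}{12}.
\]
Both sides have mean $\chi(0)L/2$. For the left side this is the energy balance. For the right side it follows from the computation of Sec.~II\,B with $p^2$ in place of $p_+^l$. At $\nu=0$ that computation gives $\langle p^3\rangle=3y-3\chi(0)\theta/2$, and one takes the slope at $\theta=0$.

By uniform integrability the dissipation thus converges to $\sum w^3/12$ in probability. Hence (\ref{var}) is saturated inside every shock, and the profile (\ref{tanh}) occurs there. It uses up the whole negative variation of $u^\nu$ near the shock, so no other nonconstant profile is present.

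It follows that $\nu^{-1}$ times the length of the set $\{\nu^k|\partial_x^ku^\nu|>g\}$ converges to $\sum l_k(w,g)$. Here $l_k$ is the length of the set $\{|\partial_z^k{\cal U}|>g\}$ for the profile (\ref{tanh}). The rescaled length is at most $g^{-2}\nu^{2k-1}\int(\partial_x^ku^\nu)^2dx$, so it is uniformly integrable. We conclude that
\begin{equation}
\lim_{\nu\to0}\frac{{\rm Prob}(\nu^k|\partial_x^ku|>g)}{\nu}=\frac1L\int l_k(w,g)\,|d{\cal N}(w)| . \label{layer}
\end{equation}

For odd $k$, the derivative $\tanh^{(k)}$ is, up to sign, the Fourier transform of a positive function. Its modulus has a single global maximum $A_k$, at the origin, where $A_1,A_3,A_5,\ldots=1,2,16,\ldots$ are the tangent numbers. Thus $l_k$ vanishes below the threshold $w_g=(2\cdot4^kg/A_k)^{1/(k+1)}$, and just above it
\[
l_k\simeq\frac8{w_g}\Big[\frac{2(k+1)A_k}{A_{k+2}}\,\frac{w-w_g}{w_g}\Big]^{1/2}.
\]
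Further from the threshold, $w_gl_k$ grows at most logarithmically in $w/w_g$. By (\ref{dens}), the integral (\ref{layer}) is dominated by $w-w_g\sim w_0^3/w_g^2$. As $g\to\infty$ we obtain
\begin{equation}
\lim_{\nu\to0}\frac{{\rm Prob}(\nu^k|\partial_x^ku|>g)}{\nu}\simeq
\frac{4K}{Lw_g}\Big[\frac{2\pi(k+1)A_k}{3A_{k+2}}\Big]^{1/2}
\Big(\frac{w_0}{w_g}\Big)^{3/2}e^{-w_g^3/w_0^3}. \label{R4}
\end{equation}
For $k=1$ positive gradients do not contribute, and this is (\ref{R3}).

\section{Conclusion}

The left tails of velocity differences and of all odd derivatives are governed by one law, ${\cal N}(w)\simeq K\exp[-w^3/9\chi(0)L]$. It confirms the exponents predicted in \cite{BFKL} and supplies the coefficients and the prefactors. The Galilean degree of freedom, singled out in that work as the mode requiring exact treatment, produces the linear dependence on $\rho$.

Within the class (\ref{cond}), the exponents depend only on the injected power and on the period. The shape of $\chi$ enters through $K$ alone. A shock dissipates the power $w^3/12$, and the mean injected power is $\chi(0)L/2$. The mean number of shocks that dissipate more than $x$ times the injected power is therefore asymptotically $Ke^{-2x/3}$.

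The results have definite limits. The viscosity tends to zero before the tail is taken, and we make no claim about prefactors at fixed $\nu$. The constant $K$ is an average over the stationary field and is not evaluated in closed form. When (\ref{coer}) fails, only the upper bounds are proved. The single-point velocity PDF, whose instanton is asymmetric, is not treated.

\appendix
\section{Comparison paths and the condition on the force}

\emph{Range of the paths.} Suppose that ${\cal E}\ge0$ for all paths with $|\xi|\le2\pi$. The curves $\pm\eta+2\pi i$, with integer $i$, cut the line into cells, and the action is invariant under shifts by $2\pi$.

Cut an arbitrary path at the times when it reaches a curve different from the one last visited, and also at the last visit to that previous curve. This gives finitely many pieces. Each lies in one cell, or lies in two adjacent cells and ends on their common boundary. A shift moves it into $|\xi|\le2\pi$, with its end on $\pm\eta$. Prolong the piece along the curves, backward to $t=0$ if necessary and forward to $\tau$. The assumption then shows that arriving by this piece costs no less than following the curve on which it ends. Induction over the pieces gives ${\cal E}\ge0$ for the whole path.

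\emph{Proof of (\ref{coer}).} The ratio $R_j/m^2$ is a second divided difference of $j^{-1}\cos j\xi$ as a function of $\xi^2$. It therefore equals $j^3f(j\xi')/8$ at some $\xi'$ between $|\xi|$ and $\eta$, where
\[
f(v)=(\sin v-v\cos v)/v^3 .
\]
One has $|f|\le1/3$ everywhere and $f\ge1/\pi^2$ on $[0,\pi]$. Since $|\sin j\eta|\le j\sin\eta$, for $|\xi|\le\pi$ we get
\[
{\cal R}\ge\Big(\frac{c_1^2}{8\pi^2}-\frac1{24}\sum_{j\ge2}j^4c_j^2\Big)m^2\sin\eta ,
\]
and the bracket is positive by (\ref{cond}).

For the remaining range, take $0\le\xi\le\pi$ and use
\[
{\cal R}(2\pi-\xi,\eta)={\cal R}(\xi,\eta)+2\pi(\pi-\xi)D/\eta,\qquad D/\eta\gtrsim(\pi-\eta)\sin\eta .
\]
The right-hand side of the first relation is at least a constant times
\[
\big[(\xi^2-\eta^2)^2+(\pi-\xi)(\pi-\eta)\big]\sin\eta\ \gtrsim\ \big[(\xi-\eta)^2+4(\pi-\xi)(\pi-\eta)\big]\sin\eta=(2\pi-\xi-\eta)^2\sin\eta .
\]
This proves (\ref{coer}) for $|\xi|\le2\pi$.

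\end{document}
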